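\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\maxSpec}{maxSpec}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Chevalley property and a socle formula]{Chevalley property of module-finite Hopf algebras and a socle formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

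\begin{abstract}
Let $H$ be an affine Cayley-Hamilton Hopf algebra whose identity fiber algebra has the Chevalley property. Huang-Qi-Wu-Zhu proved that the irreducible $H$-modules whose tensor products with all irreducible modules are completely reducible are those annihilated by the lowest discriminant ideal. We give a short, self-contained proof of this theorem. One extremal argument, using only left exactness of $\Hom$, computes the dimension of the socle of $V\otimes U^{*}$ for irreducible modules $U,V$ of any fiber algebra. The theorem then follows by a splitting argument of Serre. Both steps are valid in every characteristic. We also recover the discriminant criterion for the Chevalley property and the fact that the lowest discriminant subvariety is a subgroup.
\end{abstract}

\maketitle

\section*{Introduction}

Many quantum groups at roots of unity are finitely generated modules over a central Hopf subalgebra. Their irreducible representations are distributed over a family of finite-dimensional algebras parametrized by an algebraic group, and it is natural to ask which tensor products of these representations are completely reducible. If all of them are, the Hopf algebra is said to have the \textit{Chevalley property} \cite{AEG}.

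In this introduction, $\kk$ is an algebraically closed field of characteristic zero, $H$ is an affine Hopf algebra over $\kk$, and $C$ is a central Hopf subalgebra over which $H$ is a finitely generated module. Let $\cG=\maxSpec C$, an algebraic group with identity $e$. A point $g\in\cG$, written $\m_g$ when viewed as an ideal, has a \textit{fiber algebra} $H_g=H/\m_gH$. The \textit{identity fiber algebra} $H_e$ is a finite-dimensional Hopf algebra. The \textit{square dimension function} \cite{MWY} is
$$\Sd(g)=\sum_{V\in\Irr(H_g)}(\dim V)^2=\dim H_g/\Jac(H_g).$$

An $H$-module $V$ is \textit{left} (resp. \textit{right}) \textit{tensor-reducible} if $V\otimes W$ (resp. $W\otimes V$) is completely reducible whenever $W$ is irreducible, and \textit{tensor-reducible} if both conditions hold \cite{HQWZ}. A trace $\tr:H\to C$ making $(H,C,\tr)$ a Cayley-Hamilton Hopf algebra \cite{DPRR} gives discriminant ideals $D_k$ and modified discriminant ideals $MD_k$ in $C$. By a theorem of Brown-Yakimov \cite{BY}, both have the zero set
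$$\cV_k=\{g\in\cG\mid \Sd(g)<k\}.$$
We write $\ell$ for the least $k$ with $\cV_k\neq\varnothing$, and call $D_\ell$, $MD_\ell$ and $\cV_\ell$ the \textit{lowest} ones. Mi-Wu-Yakimov \cite{MWY} described $\cV_\ell$ when $H_e$ is basic, and Huang-Mi-Qi-Wu \cite{HMQW} did so when $H_e$ has the Chevalley property. Building on this work, Huang-Qi-Wu-Zhu obtained the following theorem. The terms in (b) and (c) are recalled in \S\ref{sub-main}.

\begin{theorem}[{\cite[Theorem 0.1]{HQWZ}}]\label{thm-A}
Assume that $H_e$ has the Chevalley property.
\begin{itemize}
\item[(a)] Let $(H,C,\tr)$ be a Cayley-Hamilton Hopf algebra. Six conditions on an irreducible $H$-module $V$ are equivalent:
\begin{itemize}
\item[(i)] $V$ is tensor-reducible;
\item[(ii)] $V$ is left tensor-reducible;
\item[(iii)] $V$ is right tensor-reducible;
\item[(iv)] $D_\ell V=0$;
\item[(v)] $MD_\ell V=0$;
\item[(vi)] $V\otimes V^*$ is completely reducible.
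\end{itemize}
\item[(b)] For irreducible $H$-modules, maximal stability implies tensor-reducibility, and the two are equivalent when $H_e$ is basic.
\item[(c)] Three conditions on $(H,C)$ are equivalent:
\begin{itemize}
\item[(i)] every tensor-reducible irreducible module has dimension one;
\item[(ii)] $H_e$ is basic and every maximally stable irreducible module has dimension one;
\item[(iii)] $H_e$ is basic and $\cV_\ell$ equals the orbit of $\m_e$ under the left winding automorphisms, as well as its orbit under the right ones.
\end{itemize}
\end{itemize}
\end{theorem}

The heart of the proof in \cite{HQWZ} is a compatibility between the coproduct and the Jacobson radicals of three fiber algebras \cite[Proposition 2.5]{HQWZ}. It uses bi-Galois objects and their endomorphisms, the Larson-Radford theorem, Linchenko's stability theorem \cite{Li}, and a trace computation. Results of \cite{HMQW} that rest on exact module categories and Frobenius-Perron theory then complete the argument.

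The purpose of this paper is to prove Theorem \ref{thm-A} without any of these tools. We show that for irreducible $H_g$-modules $U$ and $V$,
\begin{equation}\label{eq-intro}
\frac{\dim\soc(V\otimes U^*)}{\dim (V\otimes U^*)}=\frac{\Sd(e)}{\Sd(g)}.
\end{equation}
The proof (Proposition \ref{prop-key}) chooses an irreducible module that maximizes a ratio of dimensions, and observes that the inequalities given by left exactness of $\Hom$ must then be equalities. Formula \eqref{eq-intro} identifies $\cV_\ell$ and gives the equivalence of (iv), (v) and (vi). A short splitting argument gives the rest of (a). Apart from textbook algebra, the only fact quoted in the proof of Theorem \ref{thm-A} is that the antipode is bijective.

We also give direct proofs of the other two main results of \cite{HQWZ}. An ideal of $C$ is called \textit{trivial} if it is $0$ or $C$.

\begin{theorem}[{\cite[Theorem 0.3]{HQWZ}}]\label{thm-B}
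\leavevmode
\begin{itemize}
\item[(a)] Let $(H,C,\tr)$ be a Cayley-Hamilton Hopf algebra. If $H$ has the Chevalley property, so does $H_e$. If $H_e$ has it, then each of the following is necessary and sufficient for $H$ to have it: $D_\ell=0$; $MD_\ell=0$; all $D_k$ are trivial; all $MD_k$ are trivial.
\item[(b)] Three conditions on $(H,C)$ are equivalent:
\begin{itemize}
\item[(i)] $H$ has finite global dimension and the Chevalley property;
\item[(ii)] $H$ is semiprime with the Chevalley property;
\item[(iii)] $H_e$ is semisimple.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.4]{HQWZ}}]\label{thm-C}
Let $(H,C,\tr)$ be a Cayley-Hamilton Hopf algebra such that $H_e$ has the Chevalley property, and put $\mathfrak d=\sqrt{D_\ell}$.
\begin{itemize}
\item[(a)] $\cV_\ell$ is a closed subgroup of $\cG$, hence smooth and equidimensional.
\item[(b)] With the induced trace, $(H/\mathfrak dH,C/\mathfrak d)$ is an affine Cayley-Hamilton Hopf algebra with the Chevalley property. The Hopf ideals $\mathfrak a$ of $C$ for which $H/\mathfrak aH$ has the Chevalley property are exactly those containing $\mathfrak d$.
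\end{itemize}
\end{theorem}

Several ingredients have precedents. The statement of Proposition \ref{prop-key}(a) is known. In characteristic zero it is \cite[Proposition 3.9]{HMQW}, and more general results are due to Skryabin \cite[\S5]{Sk07} for comodule algebras and to Heng-Stroi\'nski \cite[Proposition 4.6]{HS} for actions of fusion categories. The inequality $\Sd(g)\geq\Sd(e)$, and a description of the case of equality by the modules $V\otimes V^*$, are in \cite[Theorem 4.1]{HMQW}; formula \eqref{eq-intro} refines them. The idea of maximizing a normalized multiplicity comes from Skryabin's proof of projectivity of Hopf modules \cite[Theorem 3.5]{Sk07}. The splitting argument in Theorem \ref{thm-red} is the one Serre \cite{Se} used for group representations; see \cite{Mil} for involutory Hopf algebras. None of these results is assumed below. Our contribution is the counting proof of Proposition \ref{prop-key}, together with the observation that Serre's argument reduces everything to that proposition.

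In \S\ref{sec-1} we fix notation and recall, with proof, the Brown-Yakimov theorem. Formula \eqref{eq-intro} and Theorem \ref{thm-A} are proved in \S\ref{sec-2}, and Theorems \ref{thm-B} and \ref{thm-C} in \S\ref{sec-3}.

\section{Preliminaries}\label{sec-1}

We keep the pair $(H,C)$ and the notation of the introduction. The field $\kk$ is always algebraically closed. Its characteristic is arbitrary in \S\ref{sub-fib}, \S\ref{sub-soc} and \S\ref{sub-red}, and zero elsewhere. Modules are left modules, $\otimes$ and $\dim$ are taken over $\kk$, and $\hom(M,N)$ stands for $\dim\Hom_H(M,N)$.

\subsection{Module-finite Hopf algebras}\label{sub-fib}
The algebra $C$ is affine by the Artin-Tate lemma, so each $H_g$ is finite-dimensional. It is nonzero by Nakayama's lemma. We say that a finite-dimensional $H$-module $M$ \textit{lies over} $g$ if $\m_gM=0$. Every irreducible $H$-module $V$ lies over a unique point: it is finitely generated over $C$, so $\m_gV\neq V$ for some $g$, and then $\m_gV=0$.

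Let $M^*$ be the dual of $M$, with action $(x\xi)(m)=\xi(S(x)m)$. If $M$ lies over $g$ and $N$ over $h$, then $M\otimes N$ lies over $gh$ and $M^*$ over $g^{-1}$. For finite-dimensional modules we have $(M\otimes N)^*\cong N^*\otimes M^*$ and the usual adjunctions \cite[Proposition 2.10.8]{EGNO}
\begin{equation}\label{eq-adj}
\begin{aligned}
\Hom_H(M\otimes V,N)&\cong\Hom_H(M,N\otimes V^*),\\
\Hom_H(M,V\otimes N)&\cong\Hom_H(V^*\otimes M,N).
\end{aligned}
\end{equation}

A noetherian affine PI Hopf algebra, such as $H$, has a bijective antipode \cite[Corollary 2]{Sk06}. Hence $M^*$ is completely reducible if and only if $M$ is, and $V\mapsto V^*$ is a bijection $\Irr(H_g)\to\Irr(H_{g^{-1}})$. In particular,
\begin{equation}\label{eq-inv}
\Sd(g^{-1})=\Sd(g).
\end{equation}

\subsection{Cayley-Hamilton algebras}
Let $\tr:H\to C$ be a $C$-linear map with $\tr(ab)=\tr(ba)$. For $a\in H$, define $c_k(a)\in C$ by Newton's identities
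$$c_0(a)=1,\qquad kc_k(a)=\sum_{i=1}^k(-1)^{i-1}c_{k-i}(a)\tr(a^i).$$
One calls $(H,C,\tr)$ a \textit{Cayley-Hamilton Hopf algebra} of degree $n\geq1$ if $\tr(1)=n$ and
\begin{equation}\label{eq-CH}
\sum_{k=0}^n(-1)^kc_k(a)a^{n-k}=0\qquad\text{for all }a\in H.
\end{equation}
The ideal $MD_k$ is generated by the determinants $\det(\tr(a_ib_j))_{i,j=1}^k$ with $a_i,b_j\in H$, and $D_k$ by those in which $b_i=a_i$ for all $i$.

\begin{lemma}[{\cite[Theorem 4.1(b)]{BY}}]\label{lem-BY}
For a Cayley-Hamilton Hopf algebra, $D_k$ and $MD_k$ both have the zero set $\cV_k=\{g\in\cG\mid\Sd(g)<k\}$.
\end{lemma}

\begin{proof}
The trace descends to a map $\tr:H_g\to\kk$ satisfying \eqref{eq-CH}. Suppose that $a\in H_g$ has $\tr(a^i)=0$ for all $i\geq2$. Then $c_n(a)=\tr(a)^n/n!$, and multiplying \eqref{eq-CH} by $a$ and taking the trace gives $\tr(a)=0$. By induction on the nilpotency index, every nilpotent element has trace zero. So the kernel of the form $(a,b)\mapsto\tr(ab)$ contains $\Jac(H_g)$. This kernel is an ideal whose elements satisfy $a^n=0$ by \eqref{eq-CH}, so it equals $\Jac(H_g)$.

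The form therefore has rank $\Sd(g)$. If $k>\Sd(g)$, all generators of $MD_k$ vanish at $g$. If $k\leq\Sd(g)$, then $k$ non-isotropic members of an orthogonal basis give a generator of $D_k$ that does not vanish at $g$.
\end{proof}

\section{Tensor-reducible representations of Hopf algebras}\label{sec-2}

In this section $H_e$ has the Chevalley property. Consider the $H$-module
$$K=H_e/\Jac(H_e)\cong\bigoplus_{X\in\Irr(H_e)}X^{\oplus\dim X},\qquad d=\dim K=\Sd(e).$$
For a module $N$ over $e$ we have $\hom(K,N)=\dim\soc N$. If $N$ is completely reducible, we also have $\hom(N,K)=\dim N$.

\subsection{Fiber algebras and socles}\label{sub-soc}

\begin{lemma}\label{lem-hom}
Let $M$ and $N$ lie over the same point $g$.
\begin{itemize}
\item[(a)] $\hom(K\otimes M,N)=\dim\soc(N\otimes M^*)$. This is positive if $M,N\neq0$.
\item[(b)] $\hom(K\otimes M,K\otimes N)=d\cdot\hom(K\otimes M,N)$.
\end{itemize}
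\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq-adj}, since $N\otimes M^*$ lies over $e$. For (b), let $X\in\Irr(H_e)$. Both $K^*\otimes K$ and $K^{**}\otimes X$ are completely reducible, by the Chevalley property of $H_e$, and
$$\hom(X,K^*\otimes K)=\hom(K^{**}\otimes X,K)=d\dim X.$$
Thus $K^*\otimes K\cong K^{\oplus d}$. Now use $\hom(K\otimes M,K\otimes N)=\hom(K^*\otimes K\otimes M,N)$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop-key}
Let $g\in\cG$ and $U,V\in\Irr(H_g)$. Then
\begin{itemize}
\item[(a)] $K\otimes V$ is completely reducible;
\item[(b)] $\dim\soc(V\otimes U^*)=\dfrac{d}{\Sd(g)}\dim V\dim U$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $U$, and put $f(N)=\hom(K\otimes U,N)$ for modules $N$ over $g$. Choose $W\in\Irr(H_g)$ for which $c=f(W)/\dim W$ is as large as possible. For a submodule $N'\subseteq N$, left exactness gives $f(N)\leq f(N')+f(N/N')$, with equality exactly when every homomorphism $K\otimes U\to N/N'$ lifts to $N$. By induction on length, $f(N)\leq c\dim N$ for all $N$.

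Call $N$ \textit{extremal} if $f(N)=c\dim N$. For such an $N$, equality holds throughout
$$c\dim N=f(N)\leq f(N')+f(N/N')\leq c\dim N'+c\dim (N/N').$$
This proves the first two of the following properties of an extremal module $N$, and Lemma \ref{lem-hom}(b) proves the third:
\begin{itemize}
\item[(1)] every quotient of $N$ is extremal;
\item[(2)] every homomorphism from $K\otimes U$ to a quotient of $N$ lifts to $N$;
\item[(3)] $K\otimes N$ is extremal.
\end{itemize}
Now $W$ is extremal, and every $V\in\Irr(H_g)$ is a quotient of $K\otimes W$ by Lemma \ref{lem-hom}(a). By (3) and (1), every such $V$ is extremal. By (3) again, so is $K\otimes V$.

(a) The trivial module $\kk$ is a direct summand of $K$, so $U$ is a direct summand of $K\otimes U$. Given a surjection $K\otimes V\to U$, lift the projection $K\otimes U\to U$ to $K\otimes V$ by (2), and restrict the lift to $U$. This is a section. Since $U$ was arbitrary, every maximal submodule of $K\otimes V$ has an irreducible complement. So no maximal submodule contains the socle, and $K\otimes V$ equals its socle.

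(b) By (a), $K\otimes U$ is completely reducible. It contains each $V\in\Irr(H_g)$ with multiplicity $f(V)=c\dim V$. Comparing dimensions gives $d\dim U=c\Sd(g)$. Finally, $\dim\soc(V\otimes U^*)=f(V)=c\dim V$ by Lemma \ref{lem-hom}(a).
\end{proof}

\begin{corollary}\label{cor-key}
\leavevmode
\begin{itemize}
\item[(a)] If $X$ is a completely reducible module over $e$ and $W$ is any irreducible $H$-module, then $X\otimes W$ is completely reducible.
\item[(b)] $\Sd(g)\geq d$ for all $g$, so $\ell=d+1$ and $\cV_\ell=\{g\mid\Sd(g)=d\}$.
\item[(c)] For $U,V\in\Irr(H_g)$, the module $V\otimes U^*$ is completely reducible if and only if $g\in\cV_\ell$.
\end{itemize}
\end{corollary}

\begin{proof}
In (a), $X$ is a direct summand of some $K^{\oplus r}$, so Proposition \ref{prop-key}(a) applies. Parts (b) and (c) follow from Proposition \ref{prop-key}(b).
\end{proof}

\subsection{Tensor-reducible representations}\label{sub-red}

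\begin{theorem}\label{thm-red}
For $V\in\Irr(H_g)$, each of the conditions (i), (ii), (iii) and (vi) of Theorem \ref{thm-A}(a) is equivalent to $g\in\cV_\ell$.
\end{theorem}

\begin{proof}
Condition (ii) implies (vi), because $V^*$ is irreducible. Condition (vi) is equivalent to $g\in\cV_\ell$ by Corollary \ref{cor-key}(c).

Suppose that $g\in\cV_\ell$; we prove (ii). We have $g^{-1}\in\cV_\ell$ by \eqref{eq-inv}, and $V$ is the dual of an irreducible module over $g^{-1}$. So Corollary \ref{cor-key}(c) shows that both $V\otimes V^*$ and $V^*\otimes V$ are completely reducible. Let $W$ be irreducible and let $p:V\otimes W\to Q$ be a surjective homomorphism. The module $(V^*\otimes V)\otimes W$ is completely reducible by Corollary \ref{cor-key}(a), so $\id_{V^*}\otimes p$ has a section. Hence $\id_{V\otimes V^*}\otimes p$ has a section $s$. The coevaluation $\iota:\kk\to V\otimes V^*$ has a left inverse $\rho$, since $V\otimes V^*$ is completely reducible. Then
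$$(\rho\otimes\id_{V\otimes W})\circ s\circ(\iota\otimes\id_Q)$$
is a section of $p$. Thus $V\otimes W$ is completely reducible.

Finally, $(W\otimes V)^*\cong V^*\otimes W^*$ shows that $V$ satisfies (iii) if and only if $V^*$ satisfies (ii). This means $g^{-1}\in\cV_\ell$, or equivalently $g\in\cV_\ell$. Condition (i) is the conjunction of (ii) and (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm-A}}\label{sub-main}
We identify characters with one-dimensional modules. The algebra $H_e$ is \textit{basic} if all its irreducible modules are characters. An irreducible $H$-module $V$ is \textit{maximally stable} \cite{MWY} if exactly $(\dim V)^2$ characters $\chi$ of $H_e$ satisfy $\chi\otimes V\cong V$. The \textit{left} and \textit{right winding automorphisms} attached to a character $\chi$ of $H$ are
$$W_l(\chi)(x)=\sum\chi(x_{(1)})x_{(2)},\qquad W_r(\chi)(x)=\sum x_{(1)}\chi(x_{(2)}).$$
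Each family is a group of automorphisms of $H$ preserving $C$.

\begin{proof}[Proof of Theorem \ref{thm-A}]
(a) Let $V$ lie over $g$. An ideal of $C$ annihilates $V$ if and only if it is contained in $\m_g$. By Lemma \ref{lem-BY}, each of (iv) and (v) therefore says that $g\in\cV_\ell$. Apply Theorem \ref{thm-red}.

(b) For a character $\chi$ of $H_e$, the number $\hom(\chi,V\otimes V^*)=\hom(\chi\otimes V,V)$ is $1$ if $\chi\otimes V\cong V$ and $0$ otherwise. So $V$ is maximally stable if and only if $V\otimes V^*$ is a sum of one-dimensional submodules. This implies that $V\otimes V^*$ is completely reducible, and the converse holds when $H_e$ is basic. Apply Theorem \ref{thm-red}.

(c) Irreducible modules over $e$ are tensor-reducible by Theorem \ref{thm-red}, so (i) forces $H_e$ to be basic. We may thus assume that $H_e$ is basic, and then (i) $\Leftrightarrow$ (ii) follows from (b).

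Since $\varepsilon\circ W_l(\chi)=\chi=\varepsilon\circ W_r(\chi)$, the inverses of $W_l(\chi)$ and $W_r(\chi)$ both send $\m_e$ to $C\cap\ker\chi$. So both orbits in (iii) equal
$$\Omega=\{g\in\cG\mid H_g\text{ has a character}\}.$$
For any character $\chi$, the module $\chi\otimes\chi^*$ is one-dimensional, so $\Omega\subseteq\cV_\ell$ by Theorem \ref{thm-red}. If (i) holds, the same theorem gives $\cV_\ell\subseteq\Omega$, which proves (iii). Conversely, assume (iii), and let $V\in\Irr(H_g)$ be tensor-reducible. Then $g\in\cV_\ell=\Omega$, so $H_g$ has a character $\chi$. The module $V\otimes\chi^*$ is irreducible and lies over $e$. Hence $\dim V=1$.
\end{proof}

\begin{example}
Let $H=\mathcal O_\epsilon(\mathrm{SL}_2)$, where $\epsilon$ has odd order $r\geq3$, and let $C=\mathcal O(\mathrm{SL}_2)$. The algebra $H_e$ is basic. The function $\Sd$ equals $r$ on diagonal matrices, $r^2$ on the other triangular matrices, and $r^3$ elsewhere; see \cite[\S3.2]{HQWZ}. For irreducible modules $U,V$ over the same point, the socle of $V\otimes U^*$ accordingly accounts for the fraction $1$, $1/r$ or $1/r^2$ of its dimension.
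\end{example}

\section{Chevalley property of Hopf algebras}\label{sec-3}

We use Cartier's theorem that commutative Hopf algebras in characteristic zero are reduced. It shows that $C$ is the coordinate ring of the smooth variety $\cG$, and that Hopf ideals of $C$ are radical.

\subsection{Criteria for the Chevalley property}
Irreducible $H_e$-modules are irreducible $H$-modules, so the Chevalley property passes from $H$ to $H_e$. By Theorem \ref{thm-red},
\begin{equation}\label{eq-chev}
H\text{ has the Chevalley property}\iff H_e\text{ has it and }\cV_\ell=\cG.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-B}(a)]
By Lemma \ref{lem-BY} and the Nullstellensatz, $D_k=MD_k=C$ for $k<\ell$, while $D_\ell$ and $MD_\ell$ are proper ideals. Since $C$ is reduced, each of $D_k=0$ and $MD_k=0$ is equivalent to $\cV_k=\cG$. As the sets $\cV_k$ increase with $k$, all four conditions are equivalent to $\cV_\ell=\cG$. Apply \eqref{eq-chev}.
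\end{proof}

For part (b), recall that a finitely generated module over a reduced affine commutative algebra is projective if its fibers at all maximal ideals have the same dimension.

\begin{lemma}[{cf. \cite[Proposition 2.1]{HMQW}}]\label{lem-proj}
All fiber algebras have the same dimension. Consequently, $H$ is a projective $C$-module and $\bigcap_g\m_gH=0$.
\end{lemma}

\begin{proof}
Take $V\in\Irr(H_g)$. By \eqref{eq-adj}, $\Hom_H(H_e\otimes V,N)\cong N\otimes V^*$, naturally in modules $N$ over $g$. Yoneda's lemma gives $H_e\otimes V\cong H_g^{\oplus\dim V}$, so $\dim H_g=\dim H_e$. Thus $H$ is a direct summand of a free $C$-module, and the last claim follows from $\bigcap_g\m_g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}(b)]
Assume (iii). Then $H_e$ has the Chevalley property, and $d\leq\Sd(g)\leq\dim H_g=d$ for all $g$. So $H$ has the Chevalley property by \eqref{eq-chev}, and every $H_g$ is semisimple. A nilpotent ideal of $H$ therefore lies in $\bigcap_g\m_gH=0$. This proves (ii). Since $\cG$ is smooth, $C/\m_e$ has a finite projective resolution over $C$. Applying $H\otimes_C-$ shows that the $H$-module $H_e$, and hence its summand $\kk$, has finite projective dimension. Tensoring a projective resolution of $\kk$ with any module gives a projective resolution of that module, as in \cite{LL}. This proves (i).

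Conversely, let $H$ have the Chevalley property, so that $\Sd$ is constant. Let $T(x)\in C$ be the trace of left multiplication by $x$ on the projective $C$-module $H$. Define
$$\tau:H\to\Hom_C(H,C),\qquad\tau(x)(y)=T(xy).$$
Modulo $\m_g$, this is the regular trace form of $H_g$, whose kernel is $\Jac(H_g)$. Its rank is independent of $g$, so $\operatorname{coker}\tau$ is projective. It follows that the image of $\tau$ and the ideal $I=\ker\tau$ are $C$-direct summands of the target and the source, respectively. Hence $H/I$ is projective over $C$, and $I/\m_gI=\Jac(H_g)$ for every $g$. In particular, $I^{\dim H_e}\subseteq\bigcap_g\m_gH=0$.

If (ii) holds, then $I=0$, so $\Jac(H_e)=0$. If (i) holds, take a finite projective resolution of the $H$-module $H/I$. It splits over $C$, so modulo $\m_e$ it becomes a finite projective resolution of $K$ over $H_e$. A finite-dimensional Hopf algebra is Frobenius \cite[Theorem 2.1.3]{Mo}, hence self-injective. So $K$ is projective over $H_e$, and $H_e$ is semisimple.
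\end{proof}

\subsection{Rigidity of the lowest discriminant subvariety}

\begin{proof}[Proof of Theorem \ref{thm-C}]
(a) The set $\cV_\ell$ is closed by Lemma \ref{lem-BY}. It contains $e$ and is stable under inversion by \eqref{eq-inv}. Let $V$ and $W$ be irreducible modules over $g,h\in\cV_\ell$. Both are left tensor-reducible by Theorem \ref{thm-red}. Hence so is $V\otimes W$, and so is any irreducible submodule of it. Such a submodule lies over $gh$, so $gh\in\cV_\ell$ by the same theorem.

(b) Let $\mathfrak a$ be a Hopf ideal of $C$, with zero set $Z$. The irreducible $H/\mathfrak aH$-modules are the irreducible $H$-modules over points of $Z$, and they are closed under duality. By Theorem \ref{thm-red}, $H/\mathfrak aH$ has the Chevalley property if and only if $Z\subseteq\cV_\ell$. As $\mathfrak a$ is radical, this is equivalent to $\mathfrak a\supseteq\mathfrak d$.

By (a), $\mathfrak d$ is itself a Hopf ideal, so $H/\mathfrak dH$ has the Chevalley property. The trace maps $\mathfrak dH$ into $\mathfrak d$ and acts on $C$ as multiplication by $n$, so $\mathfrak dH\cap C=\mathfrak d$. Thus $C/\mathfrak d$ is a central Hopf subalgebra of $H/\mathfrak dH$, and the trace and the identity \eqref{eq-CH} descend to the quotient.
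\end{proof}

\begin{thebibliography}{99}

\bibitem{AEG} N. Andruskiewitsch, P. Etingof and S. Gelaki, \textit{Triangular Hopf algebras with the Chevalley property}, Michigan Math. J. \textbf{49} (2001), 277--298.

\bibitem{BY} K. A. Brown and M. T. Yakimov, \textit{Azumaya loci and discriminant ideals of PI algebras}, Adv. Math. \textbf{340} (2018), 1219--1255.

\bibitem{DPRR} C. De Concini, C. Procesi, N. Reshetikhin and M. Rosso, \textit{Hopf algebras with trace and representations}, Invent. Math. \textbf{161} (2005), 1--44.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \textit{Tensor Categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{HS} E. Heng and M. Stroi\'nski, \textit{Algebras in fusion categories: species and hereditary algebras}, arXiv:2602.19144.

\bibitem{HMQW} Y. Huang, Z. Mi, T. Qi and Q. Wu, \textit{Chevalley property and discriminant ideals of Cayley-Hamilton Hopf algebras}, arXiv:2506.21879.

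\bibitem{HQWZ} Y. Huang, T. Qi, Q. Wu and R. Zhu, \textit{Chevalley property of module-finite Hopf algebras and discriminant ideals}, arXiv:2604.15986.

\bibitem{Li} V. Linchenko, \textit{Nilpotent subsets of Hopf module algebras}, in: Groups, Rings, Lie and Hopf Algebras, Kluwer, 2003, 121--127.

\bibitem{LL} M. E. Lorenz and M. Lorenz, \textit{On crossed products of Hopf algebras}, Proc. Amer. Math. Soc. \textbf{123} (1995), 33--38.

\bibitem{MWY} Z. Mi, Q. Wu and M. Yakimov, \textit{The lowest discriminant ideal of a Cayley-Hamilton Hopf algebra}, arXiv:2307.15477.

\bibitem{Mil} G. Militaru, \textit{Serre Theorem for involutory Hopf algebras}, arXiv:0906.2479.

\bibitem{Mo} S. Montgomery, \textit{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem{Se} J.-P. Serre, \textit{Semisimplicity and tensor products of group representations: converse theorems}, J. Algebra \textbf{194} (1997), 496--520.

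\bibitem{Sk06} S. Skryabin, \textit{New results on the bijectivity of antipode of a Hopf algebra}, J. Algebra \textbf{306} (2006), 622--633.

\bibitem{Sk07} S. Skryabin, \textit{Projectivity and freeness over comodule algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2597--2623.

\end{thebibliography}

\end{document}
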